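\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newenvironment{pf}{\noindent\textbf{\emph{Proof.}} }{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\title{\LARGE\bf A short proof of the $L^p$-exponential stability of 1D wave equations with localized and linear damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kafnemer, Mebkhout, Jean and Chitour proved that the wave equation on $(0,1)$, with Dirichlet boundary conditions and a linear damping active on a sub-interval, is exponentially stable in $W^{1,p}_0\times L^p$ for $1<p<\infty$. We give a short self-contained proof. Along characteristics, the problem becomes an ordinary differential equation whose flow preserves positivity, and the first Picard iterate of this equation yields Doeblin's condition. The argument and the constants do not depend on $p$. They also cover the cases $p=1$ and $p=\infty$, which those authors conjectured.
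\end{abstract}

\section{Introduction}

The subject of this note is the decay in large time of a string which is fixed at both ends and damped on part of its length. Its displacement $z$ solves
\begin{equation}\label{prob}
\left\lbrace
\begin{array}{ll}
z_{tt}-z_{xx}+a(x)z_t=0 & \text{in } \R_+\times(0,1),\\
z(t,0)=z(t,1)=0 & \text{for } t\geq 0,\\
z(0,\cdot)=z_0,\quad z_t(0,\cdot)=z_1. &
\end{array}
\right.
\end{equation}
The coefficient $a$ is bounded and non-negative, and it stays away from zero on some interval $\omega$. The data $(z_0,z_1)$ are taken in $W^{1,p}_0(0,1)\times L^p(0,1)$.

For $p=2$, exponential decay goes back to Rauch and Taylor \cite{RT}; see \cite{BLR} for higher dimensions. A proof by an explicit strict Lyapunov function was recently given by Coron \cite{Coron}.

For other exponents, the natural energies and their monotonicity are due to Haraux \cite{Haraux}. Exponential stability for $1<p<\infty$ is the main theorem of Kafnemer, Mebkhout, Jean and Chitour \cite{KMJC}. Their proof uses three families of multipliers, which have to be modified when $p<2$. Chitour and Nguyen \cite{CN} gave a second proof, valid for time-dependent damping and for other boundary conditions. It combines a lower bound on the dissipation (different for $p\geq2$ and $p<2$), an estimate of time increments along characteristics, and a lemma inspired by the theory of bounded mean oscillation. One may also interpolate between $p=2$ and the contraction property at $p=1,\infty$, but this leaves the whole difficulty in the Hilbertian theorem. None of these arguments reaches $p=1$ or $p=\infty$, where exponential stability is conjectured in \cite{KMJC}. For constant damping, endpoint results appear in \cite{AA,KMJC} when the constant is not too large, and in \cite{GSS} for any size.

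The proof given here treats all $p\in[1,\infty]$ at once. It needs no multiplier, no dissipation or observability estimate, no compactness or density argument, and no prior result for $p=2$. The two Riemann invariants are glued into one function of mean zero on a circle, and the evolution of this function preserves positivity. A wave which is scattered once, at a point $x$, during a round trip comes back shifted by $2x$. Since $x$ ranges over an interval, a few round trips spread a fixed fraction of any non-negative function uniformly over the circle. For a function of mean zero, this fraction cancels.

The ingredients have a history. The reflection of \eqref{prob} and the Riemann invariants are used in \cite{KMJC,CN}. The system for these invariants is the Goldstein--Taylor kinetic model, whose link with the damped wave equation is classical \cite{Kac,BS}. Doubly stochastic matrices were applied to a discretization of \eqref{prob}, with everywhere positive damping, by Amadori, Aqel and Dal Santo \cite{AAD}; see also \cite{AA}. Subtracting a uniform part from a stochastic operator is Doeblin's argument \cite{Doeblin}. The closest work in method is that of Evans and Moyano \cite{EM}, who verify Doeblin's condition for linear Boltzmann equations with a degenerate cross section. What we add is the observation that, for \eqref{prob}, this condition can be read off the first Picard iterate and gives the theorem for every $p$. To our knowledge, the endpoint cases are new for localized damping.

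Section~\ref{sec:not} fixes the notation and Section~\ref{sec:wp} constructs the solutions. The main theorem is proved in Section~\ref{sec:stab}, and Section~\ref{sec:const} gives a rate in closed form for constant damping.

\section{Statement and main notations of the problem}\label{sec:not}

All functions are real-valued. Our assumption on the damping is the following.

\medskip
\noindent$\mathbf{(H_1)}$ The function $a\in L^\infty(0,1)$ is non-negative, and $a\geq a_0>0$ a.e.\ on an interval $\omega=(c,d)$ with $0\leq c<d\leq1$.

\begin{Remark}
This is weaker than the hypothesis of \cite{KMJC}: $a$ need not be continuous and $\omega$ need not touch the boundary.
\end{Remark}

For $p\in[1,\infty)$, the state space is $X_p:=W^{1,p}_0(0,1)\times L^p(0,1)$, with the norm
\[
\Vert(z_0,z_1)\Vert_{X_p}:=\left(\frac1p\int_0^1\big(|z_0'+z_1|^p+|z_0'-z_1|^p\big)\,dx\right)^{1/p}.
\]
The $p$th energy of a solution is $E_p(t):=\Vert(z,z_t)(t)\Vert_{X_p}^p$. The space $X_\infty$ consists of the pairs in $X_1$ for which the norm $\max_\pm\Vert z_0'\pm z_1\Vert_{L^\infty(0,1)}$ is finite.

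Let $\T:=\R/2\mathbb{Z}$. We write $\Vert\cdot\Vert_p$ for the norm of $L^p(\T)$ and $\bar f:=\frac12\int_\T f$ for the mean of $f$. We extend $z(t,\cdot)$, $z_0$ and $z_1$ to odd $2$-periodic functions and $a$ to an even $2$-periodic function, and we set
\[
b:=a/2,\qquad M:=\Vert b\Vert_\infty .
\]
Consider the Riemann invariant $\rho:=z_x+z_t$ on the whole of $\T$. By parity, the other invariant is $(z_x-z_t)(t,x)=\rho(t,-x)$. Hence, with $p^{-1/p}:=1$ for $p=\infty$,
\begin{equation}\label{parity}
2z_t(t,x)=\rho(t,x)-\rho(t,-x),\qquad \Vert(z,z_t)(t)\Vert_{X_p}=p^{-1/p}\Vert\rho(t)\Vert_p .
\end{equation}
The initial value $\rho_0:=z_0'+z_1$ has mean zero, because $z_0$ is periodic and $z_1$ is odd.

Formally, \eqref{prob} reads $\rho_t-\rho_x=b(x)[\rho(t,-x)-\rho(t,x)]$. The function $w(t,y):=\rho(t,y-t)$ should therefore solve the ordinary differential equation
\begin{equation}\label{ode}
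w'(t)=B(t)w(t),\qquad\text{where}\quad B(t)f(y):=b(y-t)\big[f(2t-y)-f(y)\big].
\end{equation}

A linear operator $Q$ on $L^1(\T)$ is called \emph{doubly stochastic} if it is positive (that is, $Qf\geq0$ whenever $f\geq0$), fixes the constants and preserves the mean. The exponent $p$ enters the proof of stability only through the following classical form of Jensen's inequality.

\begin{Proposition}\label{jensen}
If $Q$ is doubly stochastic, then $\Vert Qf\Vert_p\leq\Vert f\Vert_p$ for all $p\in[1,\infty]$ and $f\in L^p(\T)$.
\end{Proposition}
\begin{pf}
For $p=\infty$, apply $Q$ to $-\Vert f\Vert_\infty\leq f\leq\Vert f\Vert_\infty$. For $p<\infty$, write $|s|^p=\sup_j\ell_j(s)$ with countably many affine functions $\ell_j$. Then $\ell_j(Qf)=Q(\ell_j(f))\leq Q(|f|^p)$ a.e. Take the supremum over $j$ and integrate.
\end{pf}

\section{Well-posedness}\label{sec:wp}

We begin with \eqref{ode}. For $p<\infty$, the operators $B(t)$ have norm at most $2M$ on $L^p(\T)$. They are strongly continuous in $t$, since $B(t)=\tau_{-t}B(0)\tau_t$ with $\tau_tf:=f(\cdot+t)$. By Picard iteration and Gronwall's lemma, for each $f\in L^p(\T)$ the equation
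\begin{equation}\label{int}
w(t)=f+\int_0^tB(s)w(s)\,ds
\end{equation}
has a unique locally bounded solution with values in $L^p(\T)$, and this solution is of class $C^1$. We denote it by $U(t)f$; by uniqueness in $L^1(\T)$, it does not depend on $p$. As $B$ is $2$-periodic,
\begin{equation}\label{period}
U(t+2)=U(t)U(2),\qquad t\geq0.
\end{equation}

\begin{Proposition}\label{flow}
For every $t\geq0$, the operator $U(t)$ is doubly stochastic. Moreover, if $f\geq0$, then
\begin{equation}\label{picard}
U(t)f(y)\geq e^{-Mt}\int_0^tb(y-s)f(2s-y)\,ds\qquad\text{for a.e. }y.
\end{equation}
\end{Proposition}
\begin{pf}
The flow fixes the constants because $B(t)1=0$. It preserves the mean because $b$ is even, so that
\[
\int_\T B(t)f=\int_\T b(x)\big[f(t-x)-f(t+x)\big]\,dx=0 .
\]
Now let $f\geq0$. The function $v(t):=e^{Mt}U(t)f$ solves $v'=(B(t)+M)v$, and the operator
\[
(B(t)+M)h(y)=\big(M-b(y-t)\big)h(y)+b(y-t)h(2t-y)
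\]
is positive. The Picard iterates $v_0=f$, $v_{j+1}(t)=f+\int_0^t(B(s)+M)v_j(s)\,ds$ therefore increase to $v$. In particular,
\[
v(t,y)\geq v_1(t,y)\geq\int_0^tb(y-s)f(2s-y)\,ds\geq0,
\]
which gives both \eqref{picard} and the positivity of $U(t)$.
\end{pf}

We return to \eqref{prob}, with the notion of solution of \cite{KMJC}. It is based on d'Alembert's formula
\begin{equation}\label{dal}
z(t,x)=\frac{z_0(x+t)+z_0(x-t)}2+\frac12\int_{x-t}^{x+t}z_1(r)\,dr+\frac12\int_0^t\int_{x-t+s}^{x+t-s}g(s,r)\,dr\,ds .
\end{equation}

\begin{Definition}
Let $(z_0,z_1)\in X_p$. A weak solution of \eqref{prob} is a function $z$ in $L^\infty(\R_+,W^{1,p}_0(0,1))\cap W^{1,\infty}(\R_+,L^p(0,1))$ whose extension satisfies \eqref{dal} with $g=-az_t$. For $p=\infty$, the regularity requirement is that $z$ be Lipschitz.
\end{Definition}

\begin{Theorem}[Well-posedness]\label{wp}
Let $p\in[1,\infty]$ and $(z_0,z_1)\in X_p$. Problem \eqref{prob} has a unique weak solution, and $\rho(t)=\tau_tU(t)\rho_0$. In particular,
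\begin{equation}\label{norm}
\Vert(z,z_t)(t)\Vert_{X_p}=p^{-1/p}\Vert U(t)\rho_0\Vert_p,\qquad t\geq0 .
\end{equation}
\end{Theorem}
\begin{pf}
Applying $\partial_x+\partial_t$ to \eqref{dal} and putting $x=y-t$, we get
\begin{equation}\label{char}
\rho(t,y-t)=\rho_0(y)+\int_0^tg(s,y-s)\,ds .
\end{equation}
Let $z$ be a weak solution and $w(t,y):=\rho(t,y-t)$. By \eqref{parity}, $g(s,y-s)=B(s)w(s)(y)$, so \eqref{char} is \eqref{int} with $f=\rho_0$. Thus $w(t)=U(t)\rho_0$, which determines $z$ and gives \eqref{norm}.

Conversely, let $w(t):=U(t)\rho_0$ and define $z$ by \eqref{dal} with $g(s,x):=b(x)[w(s,s-x)-w(s,s+x)]$. This source is odd and $2$-periodic in $x$. Hence so is $z$, which vanishes at $x=0$ and $x=1$. Comparing \eqref{char} with \eqref{int} gives $\rho(t,x)=w(t,x+t)$, and then $g=-az_t$ by \eqref{parity}. Finally, $\Vert\rho(t)\Vert_p\leq\Vert\rho_0\Vert_p$ by Propositions~\ref{jensen} and~\ref{flow}, so $z$ has the required regularity.
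\end{pf}

\begin{Remark}
As \eqref{prob} is autonomous, the maps $S_p(t):(z_0,z_1)\mapsto(z,z_t)(t)$ form a semigroup of contractions of $X_p$. For $p<\infty$, it is strongly continuous, and it is the semigroup studied in \cite{KMJC}.
\end{Remark}

\section{Exponential stability}\label{sec:stab}

The main theorem of \cite{KMJC} is the case $1<p<\infty$ of the following statement.

\begin{Theorem}[Exponential stability]\label{main}
Assume $\mathbf{(H_1)}$. There exist $C,\gamma>0$, depending only on $\Vert a\Vert_\infty$, $a_0$ and $d-c$, such that
\[
\Vert S_p(t)\Vert_{\mathcal L(X_p)}\leq Ce^{-\gamma t}\qquad\text{for all }t\geq0\text{ and }p\in[1,\infty].
\]
\end{Theorem}

We deduce it from the next proposition, which is Doeblin's condition for the flow $U$.

\begin{Proposition}\label{doeblin}
Assume $\mathbf{(H_1)}$ and let $n$ be the smallest integer with $n(d-c)>1$. There exists $\delta\in(0,1)$, depending only on $M$, $a_0$ and $d-c$, such that $U(2n)f\geq\delta\bar f$ for every non-negative $f\in L^1(\T)$.
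\end{Proposition}
\begin{pf}
Take $t=2$ in \eqref{picard} and substitute $x=y-s$, which runs over a full period. This gives
\begin{equation}\label{one}
U(2)f(y)\geq e^{-2M}\int_\T b(x)f(y-2x)\,dx\geq\int_\R k(r)f(y-r)\,dr,\qquad k:=\frac{a_0}4e^{-2M}\mathbf 1_{(2c,2d)} .
\end{equation}
By \eqref{period} and positivity, we may iterate this bound to obtain $U(2n)f\geq k_n*f$, where $k_n$ is the $n$-fold convolution of $k$ on $\R$.

Since $n\geq2$, the non-negative function $k_n$ is continuous. By induction on $n$, it is positive on $(2nc,2nd)$. This interval has length greater than $2$, so $k_n\geq\delta/2$ on a compact interval $J$ of length $2$, for some $\delta\in(0,1)$. Therefore
\[
U(2n)f(y)\geq\frac\delta2\int_Jf(y-r)\,dr=\delta\bar f .
\]
Translating $\omega$ only translates $k_n$, which gives the stated dependence of $\delta$.
\end{pf}

\subsection*{End of the proof of Theorem~\ref{main}}

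By Propositions~\ref{flow} and~\ref{doeblin}, the operator
\[
Qf:=\frac{U(2n)f-\delta\bar f}{1-\delta}
\]
is doubly stochastic. If $\bar f=0$, then $U(2n)f=(1-\delta)Qf$, and Proposition~\ref{jensen} yields
\[
\Vert U(2n)f\Vert_p\leq(1-\delta)\Vert f\Vert_p .
\]
Write $t=2nj+s$ with $j=\lfloor t/2n\rfloor$, so that $U(t)=U(s)U(2n)^j$ by \eqref{period}. Since $\rho_0$ has mean zero, $U(2n)$ preserves the mean and $U(s)$ is a contraction, we get $\Vert U(t)\rho_0\Vert_p\leq(1-\delta)^j\Vert\rho_0\Vert_p$. In view of \eqref{norm}, the theorem holds with $C=(1-\delta)^{-1}$ and $\gamma=-\frac1{2n}\ln(1-\delta)$. \hfill$\blacksquare$

\begin{Remark}
Exponential stability holds for every non-negative $a\in L^\infty(0,1)$ which is not zero a.e., with constants depending on $a$ but not on $p$. Indeed, the first inequality in \eqref{one} says that $U(2)f\geq k*f$ with $k(r):=\frac12e^{-2M}b(r/2)\mathbf 1_{(-2,2)}(r)$. This kernel is even and square integrable, so $k*k$ is continuous and $k*k(0)=\int_\R k^2>0$. Thus $k*k$ dominates a positive multiple of the indicator function of an interval, and the proof continues with $U(4)$ in place of $U(2)$.
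\end{Remark}

\section{Case of a global constant damping}\label{sec:const}

When $a$ is constant, no iteration of \eqref{picard} is needed and the rate takes a simple form.

\begin{Proposition}
If $a\equiv2\alpha$ with $\alpha>0$, then $\Vert S_p(t)\Vert_{\mathcal L(X_p)}\leq(1-\alpha e^{-\alpha})^{\lfloor t\rfloor}$ for all $t\geq0$ and $p\in[1,\infty]$.
\end{Proposition}
\begin{pf}
Here $b\equiv M=\alpha$ and $B$ is $1$-periodic. For $f\geq0$, inequality \eqref{picard} at $t=1$ reads $U(1)f\geq\alpha e^{-\alpha}\bar f$. We conclude as in Theorem~\ref{main}, with $U(1)$ in place of $U(2n)$ and $\delta=\alpha e^{-\alpha}$.
\end{pf}

\end{document}
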